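# Lee–Yang zeros of the triangular Ising antiferromagnet are real at high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heilmann and Lieb proved in 1972 that the Lee–Yang zeros of an Ising antiferromagnet on a finite graph with a Hamilton path are real above a temperature that depends on the graph. Kam recently showed that this temperature is unbounded on pieces of the square lattice. We prove that it is bounded on parallelograms and tori of the triangular lattice: above a fixed temperature, all zeros are real, negative and simple, uniformly in the volume. We also obtain a bound independent of the length for square-lattice strips of any fixed width, which solves a problem posed by Kam. The proof cuts the lattice into blocks whose polynomials have a transversality property that survives both perturbation and gluing.

## 1. Introduction

### 1.1. Zeros of antiferromagnets

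Let $G=(V,E)$ be a finite connected graph with couplings $J_e\in(0,1]$. The partition function of the Ising antiferromagnet at inverse temperature $\beta>0$ is

$$
Z_G(z)=\sum_{\sigma\in\{\pm1\}^V}\exp\Big(-\beta\sum_{uv\in E}J_{uv}\sigma_u\sigma_v\Big)\,z^{\#\{v:\ \sigma_v=1\}}. \tag{1.1}
$$

Its roots are the *Lee–Yang zeros*. For the opposite sign of the couplings they lie on the unit circle [LY]. Ruelle asked whether the zeros of other systems also stay on lines or can fill regions of the plane [Ru, §2].

For antiferromagnets the natural line is the negative real axis, and two classical theorems place the zeros there.

- Heilmann's theorem [He] holds at all temperatures, but only for graphs built from cliques with each vertex in two of them, such as the chain and the kagome lattice. Extensions were found by Lebowitz, Ruelle and Speer [LRS].
- The theorem of Heilmann and Lieb [HL] holds for every graph with a Hamilton path, provided $\beta<\beta_0(G)$. As they remarked, their argument gives no bound independent of the size of $G$. So it says nothing about the thermodynamic limit.

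Kam [Ka] showed that this loss of uniformity does occur. Consider the square-lattice strip formed by $L$ coupled closed chains of length $N$. The temperature above which all its zeros are real and simple is, for large even $N$, at least of order $L/\log L$. For $L=2$, Kam found the optimal bound independent of $N$. For $L\ge3$, the existence of any such bound was left open [Ka, §11].

### 1.2. Triangular lattice and tubes

We realize the triangular lattice as $\mathbb Z^2$, two points being adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. The $M\times N$ *parallelogram* is the subgraph induced on $[1,M]\times[1,N]$. The $M\times N$ *torus* is the quotient by $M\mathbb Z\times N\mathbb Z$. A *tube* is the Cartesian product $\Gamma\,\square\,C_N$ of a finite graph with a cycle.

**Main Theorem (physical version).** *In each of the following cases, all Lee–Yang zeros of $G$ are real, negative and simple for $0<\beta<\beta_0$.*

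1. *$G$ is a parallelogram with $M,N\ge6$ or a torus with $M,N\ge14$ in the triangular lattice, with arbitrary couplings in $[\kappa,1]$. Here $\beta_0>0$ depends only on $\kappa>0$.*
2. *$G=\Gamma\,\square\,C_N$ with $N\ge3$ and $J\equiv1$, where $\Gamma$ is bipartite and has a Hamilton path. Here $\beta_0>0$ depends only on $\Gamma$.*

Part 2, with $\Gamma$ a path, solves Kam's problem. It also covers tubes in $\mathbb Z^d$ whose cross-section is a box. Part 1 answers Ruelle's question for the triangular antiferromagnet at high temperature:

**Corollary 1.1.** *Let $J\equiv1$ and let $\beta$ be small. As $M,N\to\infty$, the zeros in part 1 equidistribute with respect to a probability measure on $[-b,-1/b]$, where $b=(1+36\sqrt\beta)/(1-36\sqrt\beta)$. Off this segment, $|V|^{-1}\log|Z_G|$ converges to a harmonic function.*

The constants $\beta_0$ come from compactness arguments, and we give no numerical values for them.

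### 1.3. High-temperature variable

Put

$$
x=\frac{z+1}{\sqrt\beta\,(z-1)},\qquad c_e=\frac{\tanh\beta J_e}{\beta},
$$

with $c_e=J_e$ at $\beta=0$. In the variable $x$, the Lee–Yang zeros are the roots of

$$
P_G(x)=\sum_{A\subset E}\ \prod_{e\in A}(-c_e)\prod_{v\in V}\omega(d_A(v)),\qquad \omega(2k)=\beta^kx,\quad \omega(2k+1)=\beta^k, \tag{1.2}
$$

where $d_A(v)$ is the degree of $v$ in $A$; see §2.1. At $\beta=0$ only matchings contribute. Then $P_G$ becomes the *matching polynomial*

$$
\mu(G)=\sum_{A\text{ matching}}\ \prod_{e\in A}(-J_e)\prod_{v\text{ not covered by }A}w_v,
$$

with all vertex weights $w_v$ equal to $x$.

The roots of this polynomial are real. However, $|V|$ of them lie in a bounded interval, so perturbing them one at a time cannot be expected to give a uniform result.

### 1.4. Blocks

A *block* is a finite graph with positive couplings whose vertices are divided into *interior vertices* and *terminals*. We say that $G$ is *assembled* from a collection of blocks if:

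- the blocks are subgraphs of $G$ that cover its vertices and edges;
- each vertex lies in at most two blocks, and a vertex lying in two is a terminal of both;
- the coupling of each edge of $G$ is the sum of its couplings in the blocks.

A *boundary condition* for a block $B$ consists of deleting some terminals and giving arbitrary real weights to the others. Let $B'$ be the resulting graph, with weight $x\in\mathbb R$ at the interior vertices. We call $B$ *nondegenerate at $x$* if, for every boundary condition, the numbers

$$
\mu(B'),\qquad \mu(B'-v)\quad(v\text{ interior})
$$

are not all zero.

A family of blocks is *compact* if it involves finitely many graphs, with couplings ranging over compact sets of positive values. A compact set $K\subset\{\operatorname{Im}x\ge0\}$ is *admissible* if it meets $\mathbb R$, and $x+i\varepsilon\in K$ for each $x\in K\cap\mathbb R$ and all small $\varepsilon>0$.

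**Main Theorem (algebraic version).** *Let $K$ be admissible, and let $\mathcal B$ be a compact family of blocks that are nondegenerate at every point of $K\cap\mathbb R$. Then there is $\beta_0>0$ such that, for $0<\beta<\beta_0$ and every connected $G$ assembled from blocks in $\mathcal B$, all roots of $P_G$ in $K$ are real and simple.*

Building a lattice from units that share each site in pairs is an idea from [He, Ru, LRS], related to Asano's contraction [As]. Here the units are large, and their zeros are never computed. Instead, they are chosen so that the required property is open.

### 1.5. Structure of the paper

In §2 we derive (1.2) and bound its roots. In §3 we introduce strict polynomials and show that they persist under perturbation and gluing. This yields the algebraic version of the Main Theorem in §4.

In §5 we prove that cells of the triangular lattice are nondegenerate, using a spanning forest that branches along triangles. In §6 we treat tubes. Their blocks are nondegenerate for $x\ne0$, and a neighbourhood of $0$ is handled by the transfer matrix. The physical version is deduced in §7.

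Appendix A recalls the facts about matchings that we use, and Appendix B lists open problems.

### 1.6. Basic notation

The open upper half-plane is $\mathbb H$, and $\overline{\mathbb H}$ is its closure in the Riemann sphere. The point $\infty$ counts as real. For a polynomial regarded as affine in $y$, its value at $y=\infty$ is the coefficient of $y$.

The graph $G-S$ is obtained by deleting the vertices of $S$. The empty graph has $\mu=1$.

## 2. Description of the model

### 2.1. Expansion in edge sets

Write $e^{-\beta J\sigma\sigma'}=\cosh(\beta J)\,(1-\sigma\sigma'\tanh\beta J)$ and expand (1.1) over edge sets $A$. Summation over $\sigma_v$ gives $z+1$ if $d_A(v)$ is even, and $z-1$ if it is odd. If $o(A)$ vertices have odd degree, then $\sum_v\lfloor d_A(v)/2\rfloor=|A|-o(A)/2$. Hence

$$
Z_G(z)=\prod_e\cosh(\beta J_e)\cdot\big(\sqrt\beta\,(z-1)\big)^{|V|}P_G(x). \tag{2.1}
$$

Since $Z_G(1)\ne0$, every Lee–Yang zero corresponds to a root of $P_G$ of the same multiplicity. A real root with $\sqrt\beta\,|x|<1$ gives

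$$
z=-\frac{1+\sqrt\beta\,x}{1-\sqrt\beta\,x}<0. \tag{2.2}
$$

### 2.2. An a priori bound

**Lemma 2.1.** *Let $G$ have degrees at most $\Delta$, let $R=6\Delta$, and let $\beta<R^{-2}$. Then all roots of $P_G$ satisfy $|x|<R$.*

*Proof.* Let $|x|\ge R$. Then $x^{-|V|}P_G$ is a sum, over collections of vertex-disjoint connected edge sets $A$, of products of weights $\zeta(A)$. We have $|\zeta(A)|\le R^{-2|A|}$, because $c_e\le1$ and $|\omega(d)/x|\le R^{-d}$.

By the Kotecký–Preiss criterion [KP], such a sum is nonzero if

$$
\sum_{A:\ v\in V(A)}|\zeta(A)|\,e^{|V(A)|}\le1\quad\text{for every }v.
$$

At most $\Delta^{2k}$ connected sets of $k$ edges meet $v$. So the left side is at most $\sum_{k\ge1}(e/6)^{2k}<1$. ∎

## 3. Strict polynomials

Fix an admissible set $K$. Let $F(x,y_1,\dots,y_k)$ be a real polynomial that is affine in each $y_j$. We call $F$ *strict* if, at each of its zeros in $K\times\overline{\mathbb H}{}^k$, all coordinates are real and $\partial_xF\ne0$. For $k=0$ this says that the roots in $K$ are real and simple.

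Near real points we use angular coordinates $y_j=-\cot\theta_j$, and put

$$
\tilde F(x,\theta)=F(x,y)\prod_j\sin\theta_j .
$$

The condition $y_j\in\overline{\mathbb H}$ becomes $\operatorname{Im}\theta_j\ge0$.

### 3.1. Transversality

**Lemma 3.1.** *At a zero of a strict polynomial in $K\times\overline{\mathbb H}{}^k$, the derivatives $\partial_x\tilde F,\partial_{\theta_1}\tilde F,\dots,\partial_{\theta_k}\tilde F$ are nonzero and have the same sign.*

*Proof.* With the other variables fixed, $\tilde F$ is a linear form in $(\cos\theta_j,\sin\theta_j)$. It does not vanish identically, since there are no zeros with $y_j\in\mathbb H$. Thus $\partial_{\theta_j}\tilde F\ne0$.

Move $x$ to $x+i\varepsilon\in K$ and solve $\tilde F=0$ for $\theta_j$. This gives

$$
\operatorname{Im}\theta_j=-\varepsilon\,\partial_x\tilde F/\partial_{\theta_j}\tilde F+O(\varepsilon^2).
$$

Strictness requires this quantity to be negative. ∎

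### 3.2. Openness

The next lemma is an analogue of the openness of strictly hyperbolic polynomials [Nu].

**Lemma 3.2.** *Among real polynomials that are affine in each $y_j$ and have bounded degree in $x$, the strict ones form an open set.*

*Proof.* Let $F$ be strict. Since $K\times\overline{\mathbb H}{}^k$ is compact, it is enough to control perturbations of $F$ near each of its zeros.

By the implicit function theorem and Lemma 3.1, the zero set of a small real perturbation is locally a graph $x=\varphi(\theta)$, along which the $x$-derivative does not vanish. The function $\varphi$ is holomorphic on a polydisc with real centre, is real for real $\theta$, and satisfies $\operatorname{Re}\partial_j\varphi<0$. Therefore

$$
\operatorname{Im}x=\sum_j\operatorname{Im}\theta_j\int_0^1\operatorname{Re}\partial_j\varphi(\operatorname{Re}\theta+is\operatorname{Im}\theta)\,ds .
$$

The integrals are negative. So if $\operatorname{Im}x$ and all $\operatorname{Im}\theta_j$ are nonnegative, they all vanish. ∎

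### 3.3. Gluing

For two of the affine variables $y',y''$, let

$$
\Lambda F=(\partial_{y'}+\partial_{y''})F\big|_{y'=y''=0}.
$$

**Lemma 3.3.**

(a) *If $F$ is strict, then so are $\Lambda F$ and $F|_{y'=0}$.*

(b) *Let $F_1,F_2$ be strict and share only the variable $x$. If $y'$ belongs to $F_1$ and $y''$ to $F_2$, then $\Lambda(F_1F_2)$ is strict.*

*Proof.* The assertion about $F|_{y'=0}$ is immediate. Let $\Phi=F$ in case (a) and $\Phi=F_1F_2$ in case (b). Fix values $p$ of all variables other than $y',y''$, with $x\in K$ and the rest in $\overline{\mathbb H}$. Then $\Lambda\Phi(p)$ is the linear coefficient of

$$
q(y)=\Phi(p,y,y).
$$

*Suppose that $p$ has a non-real coordinate.* In case (a), $q$ has degree two and both its roots lie in the open lower half-plane. In case (b), one factor has its root in the open lower half-plane, and the other factor does not vanish on $\mathbb H$.

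Thus in both cases $q(y)=(y-r)(\alpha y-\gamma)$ with $\operatorname{Im}r<0$, where either $\operatorname{Im}(\gamma/\alpha)\le0$ or $\alpha=0\ne\gamma$. The linear coefficient $-(\alpha r+\gamma)$ is nonzero.

*Suppose that $p$ is real.* Then $q$ is real and does not vanish on $\mathbb H$, so its two roots on the sphere are real. Let $\theta',\theta''$ be their angular coordinates.

In case (a) the roots are simple, because $\partial_{\theta'}\tilde F+\partial_{\theta''}\tilde F\ne0$ by Lemma 3.1. In case (b) each is a simple root of one factor. In both cases, Lemma 3.1 shows that they depend smoothly on $x$, with negative derivatives.

Locally in $x$ we can write

$$
\sin^2\theta\cdot q(-\cot\theta)=C(x)\sin(\theta-\theta')\sin(\theta-\theta''),\qquad C(x)\ne0 .
$$

Comparing the coefficients of $\sin\theta\cos\theta$ gives

$$
\Lambda\Phi=C(x)\sin(\theta'+\theta'').
$$

Since $\theta'+\theta''$ has negative derivative, $\partial_x\Lambda\Phi\ne0$ wherever $\Lambda\Phi=0$. ∎

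## 4. Proof of the algebraic version

### 4.1. Block polynomials

Declare each terminal of a block $B$ to be either *active* or *passive*, and give each terminal $v$ a variable $y_v$. Define

$$
F_B(x,y;\beta)=\sum_{A\subset E(B)}\ \prod_{e\in A}(-c_e)\prod_v\beta^{\lfloor d_A(v)/2\rfloor}\,\omega_v ,
$$

where $\omega_v$ is given by the table.

| vertex $v$ | $d_A(v)$ even | $d_A(v)$ odd |
|---|---|---|
| interior | $x$ | $1$ |
| passive terminal | $y_v$ | $1$ |
| active terminal | $x+y_v$ | $1+\beta xy_v$ |

At $\beta=0$, this is $\mu(B)$ with the vertex weights listed in the middle column.

**Lemma 4.1.** *If $B$ is nondegenerate on $K\cap\mathbb R$, then $F=F_B(\,\cdot\,;0)$ is strict.*

*Proof.* Consider a zero with real coordinates and $x\in K$. It determines a boundary condition $B'$, in which the terminals with $y_v=\infty$ are deleted, and $\mu(B')=0$. The derivative $\partial_xF$ is the sum of $\mu(B'-v)$ over the interior vertices and the remaining active terminals. By Lemma A.1(a), no two terms have opposite signs. By nondegeneracy, one of them is nonzero. So $\partial_xF\ne0$.

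Now suppose that a zero in $K\times\overline{\mathbb H}{}^k$ has some non-real coordinates. By (M1) of Appendix A, $F$ does not vanish when all its variables lie in $\mathbb H$. Approximate the real coordinates from $\mathbb H$. Hurwitz's theorem then shows that $F$ vanishes identically as a function of the non-real coordinates.

If $x$ is among them, move them all to real values with $x\in K$. This gives a real zero with $\partial_xF=0$.

Otherwise some $y_j$ is among them. Move the others to real values, and choose $y_j\in\mathbb R\cup\{\infty\}$ at which the affine function $\partial_xF$ vanishes. This also gives a real zero with $\partial_xF=0$.

Both outcomes contradict the first paragraph. ∎

### 4.2. Assembly

By Lemmas 4.1 and 3.2 and the compactness of $\mathcal B$, there is $\beta_0>0$ such that $F_B(\,\cdot\,;\beta)$ is strict for all $B\in\mathcal B$, all choices of active terminals, and all $\beta<\beta_0$.

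Let $G$ be assembled from these blocks. Replace each edge lying in two blocks by two parallel edges, carrying the couplings of those blocks. This does not change $Z_G$. By (2.1), it changes $P_G$ only by a constant factor.

Make each shared vertex active in one of its blocks and passive in the other. Make each unshared terminal active. At a shared vertex, the four combinations of parities give

$$
\Lambda\big((x+y')y''\big)=x,\qquad \Lambda(x+y')=1,
$$

$$
\Lambda\big((1+\beta xy')y''\big)=1,\qquad \Lambda(1+\beta xy')=\beta x .
$$

Together with the powers of $\beta$, these are exactly the weights $\omega(d'+d'')$ of (1.2), where $d',d''$ are the degrees in the two blocks. Thus $P_G$ is obtained from $\prod_BF_B$ by applying $\Lambda$ at each shared vertex and setting the remaining terminal variables to $0$.

Since $G$ is connected, the blocks can be joined along a spanning tree by Lemma 3.3(b). The remaining operations are covered by Lemma 3.3(a). Hence $P_G$ is strict. ∎

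## 5. Cells of the triangular lattice

### 5.1. Branching forests

A *branching forest* of a block is a spanning forest with two rooted trees such that:

- the roots are adjacent interior vertices;
- terminals have no children;
- any two children of the same vertex are adjacent in the block.

**Lemma 5.1.** *A block with a branching forest is nondegenerate at every real $x$, for all positive couplings.*

*Proof.* Call a vertex set $U$ *null* in a weighted graph $H$ if $\mu(H-S)=0$ for every $S\subset U$, including $S=\varnothing$.

Suppose that $U$ is null in $H$, that $v\in U$, and that $C$ is a clique of neighbours of $v$ outside $U$. We claim that $(U\setminus\{v\})\cup C$ is null in $H-v$.

Indeed, let $S\subset U\setminus\{v\}$ and $C'\subset C$. Then $\mu(H-S)=\mu(H-S-v)=0$, and $\{v\}\cup C'$ is the vertex set of a path starting at $v$. Lemma A.1(b) gives $\mu(H-S-v-C')=0$, as claimed.

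Now suppose that a boundary condition $B'$ violates nondegeneracy. The forest restricts to a branching forest of $B'$. By Lemma A.1(b), the pair of roots is null in $B'$.

Apply the claim repeatedly, each time deleting a vertex of the null set and replacing it by its children. This exhausts $B'$ and shows that the empty graph has $\mu=0$, a contradiction. ∎

### 5.2. Construction of the forest

Let $I=[i_1,i_2]\times[j_1,j_2]$ be a rectangle with at least six vertices on each side. Its *cell* is the subgraph induced on $I$ and the neighbours of $I$, with interior $I$. The terminals form the surrounding frame, without its upper left and lower right corners.

**Lemma 5.2.** *Every cell has a branching forest.*

*Proof.* Translate so that $I\supset[-2,3]\times[-1,1]$. The roots will be $(1,0)$ and $(0,0)$.

The tree rooted at $(1,0)$ will span the vertices of the cell with $j\ge1$, together with those with $j=0$ and $i\ge1$. Assign children to its interior vertices as follows.

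| interior vertex | children |
|---|---|
| $(i,0)$, $i\ge1$ | $(i+1,0)$ and $(i+1,1)$ |
| $(i,j)$, $i\ge4$, $j\ge1$ | $(i+1,j+1)$ |
| $(3,j)$, $j\ge1$ | $(3,j+1)$ and $(4,j+1)$ |
| $(2,j)$, $j\ge1$ | $(1,j)$ and $(2,j+1)$ |
| $(i,j)$, $i\le1$, $1\le j<j_2$ | $(i-1,j)$ |
| $(i,j_2)$, $i\le1$ | $(i-1,j_2)$ and $(i,j_2+1)$ |

In each line, the children are adjacent to their parent and to each other.

The first line reaches the vertices with $i\ge2$ in rows $0$ and $1$. The next three lines reach all higher vertices with $i\ge2$, as well as $(1,j)$ for $1\le j\le j_2$. The last two lines reach the remaining vertices with $i\le1$. Each vertex other than the root occurs exactly once as a child.

The half-turn $(i,j)\mapsto(1-i,-j)$ preserves the lattice and the rectangle $[-2,3]\times[-1,1]$. Applying the same construction after this half-turn gives the tree rooted at $(0,0)$, which spans the rest of the cell. ∎

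*Remark 5.3.* There are no nondegenerate blocks in the bulk of the square lattice. An interior vertex maximizing $i+j$ has two non-adjacent terminal neighbours, and if it is chosen to maximize $(i,j)$ lexicographically and the interior is a rectangle, it is their only interior neighbour. More generally, the $k$ interior vertices maximizing $i+j$ have at least $k+1$ pairwise non-adjacent neighbours on the next diagonal. Give these neighbours weight $0$ and delete the other terminals. They cannot all be matched, so all the numbers in the definition of nondegeneracy vanish.

## 6. Tubes

Let $\Gamma$ be bipartite with Hamilton path $1,2,\dots,L$, and let $J\equiv1$. A vertex $(a,j)$ of a tube lies in *row* $a$ and *column* $j$.

### 6.1. Blocks away from the origin

Let $B_n$ be the part of the tube formed by columns $0,\dots,n$. Its terminals are the two end columns, inside which the couplings are $1/2$.

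**Proposition 6.1.** *If $n\ge2L+2$, then $B_n$ is nondegenerate at every real $x\ne0$.*

Fix $x\ne0$ and a boundary condition $B'$. A *left piece* is an induced subgraph of $B'$ contained in columns $0,\dots,j$, where $1\le j<n$. Let $Q$ be its set of rows in column $j$. Let $f$ be its matching polynomial, with the weights in that column replaced by variables $y_a$, $a\in Q$.

Deleting the vertices in rows $C\subset Q$ from the last column replaces $f$ by $\partial_Cf=\prod_{a\in C}\partial_af$. Adding the next column in the rows $Q$ replaces $f$ by

$$
Tf=DUf,\qquad D=\prod_{ab\in E(\Gamma),\ a,b\in Q}(1-\partial_a\partial_b),
$$

where $U$ acts in each variable by $1\mapsto y_a$ and $y_a-x\mapsto-1$. Both $D$ and $U$ are invertible, and

$$
\partial_CTf=0\iff f\text{ vanishes when }y_a=x\text{ for all }a\in C. \tag{6.1}
$$

**Lemma 6.2.** *Let $f\ne0$ be the polynomial of a left piece. Let $C\subset Q$ be one row or two adjacent rows. Then $\partial_CT^kf\ne0$ for some $0\le k\le|C|$.*

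*Proof.* For one row this follows from (6.1).

Let $C=\{a,b\}$, and suppose that the assertion fails. Then $\partial_a\partial_bf=0$, and both $f$ and $Tf$ vanish at $y_a=y_b=x$. It follows that

$$
Uf=y_bg+y_ah,
$$

where $g,h$ are polynomials in the other variables, not both zero. The polynomial $Uf$ is itself a matching polynomial, namely that of the piece with pendant vertices attached. So (M2) gives $gh\ge0$ at all real points.

Let $\mathcal N_a$ be the sum of $\partial_c$ over the neighbours $c\in Q\setminus C$ of $a$, and define $\mathcal N_b$ likewise. After cancelling the invertible factors of $D$ that do not involve $a$ or $b$, the vanishing of $Tf$ at $y_a=y_b=x$ reads

$$
x(g+h)=\mathcal N_bg+\mathcal N_ah .
$$

Let $d$ be the larger of the degrees of $g$ and $h$. Since $x\ne0$, their homogeneous parts of degree $d$ satisfy $h_d=-g_d\ne0$. Then the top homogeneous part of $gh$ is $-g_d^2$, which contradicts $gh\ge0$. ∎

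*Proof of Proposition 6.1.* Start with the left piece formed by columns $0$ and $1$. Its polynomial is nonzero, since it is the image under $DU$ of a translate of the matching polynomial of column $0$.

Apply Lemma 6.2 successively to the groups

$$
\{1,2\},\ \{3,4\},\ \dots,
$$

the last of which may be a single row. At each step, add $k$ columns and then delete the group from the last column. The result is a piece with $\mu\ne0$ in which row $a$ stops just before a column $l_a\in[1,L+1]$. Moreover, $l_1=l_2$, $l_3=l_4$, and so on.

Do the same from the right with the groups

$$
\{1\},\ \{2,3\},\ \{4,5\},\ \dots .
$$

This gives a right piece with $\mu\ne0$ in which row $a$ starts just after a column $r_a\in[n-L-1,n-1]$. Here $r_2=r_3$, $r_4=r_5$, and so on.

The segments $\{a\}\times[l_a,r_a]$ join into one path $\gamma$, starting at the interior vertex $(1,r_1)$. This path contains the whole of column $L+1$. Therefore $B'-\gamma$ is the disjoint union of the two pieces, and $\mu(B'-\gamma)\ne0$.

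By Lemma A.1(b), $\mu(B')$ and $\mu(B'-(1,r_1))$ cannot both vanish. ∎

### 6.2. The dimer transfer matrix

For sets of rows $S,S'$, put

$$
\mathcal T(x,\beta)_{S,S'}=\sum_{A\subset E(\Gamma)}(-c)^{|A|+|S'|}\prod_{a=1}^L\omega\big(d_A(a)+1_S(a)+1_{S'}(a)\big),
$$

where $c$ is the common value of the $c_e$. Then $P_{\Gamma\square C_N}=\operatorname{tr}\mathcal T^N$.

The matrix $\mathcal T(i\tau,0)$ is conjugate, by $\operatorname{diag}(i^{|S|})$, to $i^LW(\tau)$. Here $W(\tau)_{S,S'}$ vanishes unless $S$ and $S'$ are disjoint. In that case it is the sum of $\tau^{\#\text{uncovered vertices}}$ over the matchings of $\Gamma-S-S'$. In particular, $W(\tau)$ is symmetric. Write $W=W(0)$.

Define the *charge* of $S$ by $q(S)=\sum_{a\in S}(-1)^a$. The set of all rows has charge $q_0=0$ for even $L$, and $q_0=-1$ for odd $L$. Since $\Gamma$ is bipartite, $W$ maps charge $q$ to charge $q_0-q$. Hence $W^2$ splits into blocks $X_q$.

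Each $X_q$ is primitive. Indeed, it has positive diagonal, and its entry is positive between two sets that differ by adding or removing a pair $\{a,a+1\}$. After taking the symmetric difference with the set of odd rows, these moves become nearest-neighbour exchanges. So they connect all sets of a given charge.

Let $\lambda_q$ be the Perron eigenvalue of $X_q$. The symmetry of $W$ gives $\lambda_q=\lambda_{q_0-q}$.

**Lemma 6.3.** *Whenever the charges $q\pm1$ both occur, $\lambda_{q-1}\lambda_{q+1}<\lambda_q^2$.*

*Proof.* We use the standard switching of two superposed dimer coverings. The sum of the entries of $X_q^n$ counts dimer coverings of columns $1,\dots,2n$ in which dimers may protrude at both ends, and in which the rows protruding on the left have charge $q$.

Superpose a covering of charge $q+1$ and one of charge $q-1$. Orient the first from even to odd vertices, where parity is that of $a+j$, and orient the second in the opposite way. Their symmetric difference consists of disjoint oriented paths and cycles, with net flow $2$ out of column $0$. So some path runs from column $0$ to column $2n+1$.

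Exchange the two coverings along such a path. The result is a pair of coverings of charge $q$ that differ between every two consecutive columns. The original pair can be recovered from the starting row of the path, so this map is at most $L$-to-one.

Letting $n\to\infty$, we find that $\lambda_{q-1}\lambda_{q+1}$ is at most the spectral radius of the principal submatrix of $X_q\otimes X_q$ indexed by pairs of distinct sets. The matrix $X_q\otimes X_q$ is primitive, so this radius is less than $\lambda_q^2$. ∎

### 6.3. Zeros near the origin

**Proposition 6.4.** *There are $\delta,\beta_1>0$ and $N_0$ such that, for $\beta<\beta_1$ and $N\ge N_0$, all roots of $P_{\Gamma\square C_N}$ with $|x|<2\delta$ are real and simple.*

*Proof.* If $L$ is even, Lemma 6.3 and the symmetry show that $\lambda_q$ is maximal only at $q=0$. So $\mathcal T(0,0)$ has a single, simple eigenvalue of maximal modulus. This persists for nearby $(x,\beta)$, and $\operatorname{tr}\mathcal T^N\ne0$ there for large $N$.

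Let $L$ be odd. Then $\lambda_q$ is maximal exactly at $q=0$ and $q=-1$. The leading eigenvalues of $W$ are $\pm r$, where $r=\sqrt{\lambda_0}$, and both are simple. Their eigenvectors are $\psi\pm\psi'$, where $\psi$ and $\psi'$ are the unit Perron vectors of $X_0$ and $X_{-1}$.

The derivative $\dot W=\partial_\tau W(0)$ is nonnegative and connects only charges with sum $q_0\pm1$. Also $\dot W_{\varnothing,\varnothing}>0$, because of the Hamilton path. So both leading eigenvalues have the same $\tau$-derivative,

$$
\tfrac12\big(\langle\psi,\dot W\psi\rangle+\langle\psi',\dot W\psi'\rangle\big)>0 .
$$

In particular, their ratio has nonzero derivative.

The leading eigenvalues of the real matrix $\mathcal T(0,0)$ are $\pm ir$. Nearby they can therefore be written as $\rho e^{\pm i\theta}$. The functions $\rho,\theta$ are holomorphic in $(x,\beta)$ and real for real arguments, and $\partial_x\theta\ne0$. On a small neighbourhood we have $|\operatorname{Im}\theta|\asymp|\operatorname{Im}x|$ for real $\beta$, and

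$$
g_N(x):=\rho^{-N}\operatorname{tr}\mathcal T^N=2\cos N\theta+O(s^N),\qquad s<1 .
$$

On a smaller neighbourhood, the same error bound holds for the first two derivatives.

Let $g_N(x)=0$. Then $\cos N\theta=O(s^N)$, so $\operatorname{Im}x=O(s^N)$ and $|g_N'(x)|\asymp N$. Also $g_N''=O(N^2)$ within distance $1/N$ of $x$. Hence $g_N$ is injective on a disc of radius comparable to $1/N$ about $x$.

For large $N$, this disc contains the root $\bar x$. So $x=\bar x$, and the root is simple. ∎

## 7. Location and distribution of the zeros

*Proof of the physical version, part 1.* Choose some columns and rows, called *walls*, so that the other columns and rows form runs of lengths between $6$ and $12$, separated by single walls. On a parallelogram, put no wall on the boundary. On a torus, use at least two walls in each direction. The bounds on $M$ and $N$ make this possible.

The complement of the walls is a union of rectangles. As blocks, take their cells, intersected with $G$ in the case of a parallelogram. We check that $G$ is assembled from them.

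*Vertices.* A vertex off the walls lies in one block. A vertex on exactly one wall lies in the two blocks on either side of it. A crossing of walls lies only in the blocks to its north-east and south-west.

*Edges.* An edge with an endpoint off the walls lies in that endpoint's block. An edge along a wall has an endpoint that is not a crossing, and it lies in at least one of that endpoint's two blocks. A diagonal edge with both endpoints on walls forms a triangle with a vertex off the walls, and it lies in that vertex's block.

Divide each coupling equally among the blocks containing its edge. The blocks then belong to a compact family, with couplings in $[\kappa/2,1]$. By Lemmas 5.1 and 5.2, they are nondegenerate on $\mathbb R$. This includes the blocks at the boundary of a parallelogram, which are cells with some terminals deleted.

Apply the algebraic version with $K=[-R,R]+i[0,R]$ and $R=36$. By Lemma 2.1 and complex conjugation, all roots of $P_G$ are real and simple for small $\beta$. By (2.2), the corresponding Lee–Yang zeros are negative. ∎

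*Proof of the physical version, part 2.* Take $R$ from Lemma 2.1 and $\delta$ from Proposition 6.4, with $\delta<R$. The set

$$
K=\big([-R,R]+i[0,R]\big)\setminus\{|\operatorname{Re}x|<\delta,\ |\operatorname{Im}x|<\delta\}
$$

is admissible, and it does not contain $0$.

For $N\ge4L+4$, the tube is assembled from at least two blocks $B_n$ with $2L+2\le n\le4L+3$. Proposition 6.1 and the algebraic version control the roots in $K$. Proposition 6.4 controls those near $0$. Together with Lemma 2.1 and (2.2), this proves the assertion for all large $N$, with a common $\beta_0$.

Finitely many values of $N$ remain, and for them we use the argument of [HL]. At $\beta=0$, the roots are real by (M1). At a multiple root, all $\mu(G-v)$ would vanish by Lemma A.1(a). Lemma A.1(b), applied to a Hamilton path of the tube, would then give $1=0$. So the roots are simple, and they stay real and simple for small $\beta$. ∎

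*Proof of Corollary 1.1.* By Lemma 2.1 and (2.2), the normalized counting measures $\nu_G$ of the zeros are supported on $[-b,-1/b]$. The coefficient of $z^k$ in $|V|^{-1}\log Z_G$ is

$$
-\frac1k\int\zeta^{-k}\,d\nu_G(\zeta).
$$

By the Mayer expansion, this coefficient is an average over the vertices of a quantity determined by the ball of radius $k$ about the vertex. So it converges as $M,N\to\infty$.

Polynomials in $1/\zeta$ are dense among continuous functions on the segment. Hence $\nu_G$ converges weakly, and its logarithmic potential converges off the segment. ∎

## Appendix A. Matching polynomials

We use two theorems of Heilmann and Lieb [HL]; see also [Go]. Both hold for arbitrary positive couplings.

**(M1)** If all $w_v$ lie in $\mathbb H$, then $\mu(G)\ne0$.

**(M2)** For distinct vertices $u,v$,

$$
\mu(G-u)\,\mu(G-v)-\mu(G)\,\mu(G-u-v)=\sum_\gamma\Big(\prod_{e\in\gamma}J_e\Big)\,\mu(G-\gamma)^2,
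$$

where $\gamma$ runs over the self-avoiding paths from $u$ to $v$.

**Lemma A.1.** *Let all vertex weights be real, and let $\mu(G)=0$.*

(a) *No two of the numbers $\mu(G-v)$ have opposite signs.*

(b) *If also $\mu(G-u)=0$, then $\mu(G-\gamma)=0$ for every self-avoiding path $\gamma$ starting at $u$.*

*Proof.* The right side of (M2) is a sum of nonnegative terms. This gives (a). In (b), the left side vanishes, so every term does. ∎

## Appendix B. Open problems

**Problem B.1 (The threshold).** Find the best value of $\beta_0$ for the triangular lattice with $J\equiv1$. Where do the zeros first leave the real axis?

**Problem B.2 (Wide strips).** For square-lattice strips of width $L$, the threshold temperature is finite by the Main Theorem, and at least of order $L/\log L$ by [Ka]. Is it of order $L$, as the computations in [Ka] suggest?

**Problem B.3 (Three dimensions).** Can the face-centred cubic lattice be assembled from a compact family of nondegenerate blocks?

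## References from combinatorics and the geometry of polynomials

[Go] C. D. Godsil, *Algebraic Combinatorics*, Chapman & Hall, 1993.

[Nu] W. Nuij, A note on hyperbolic polynomials, *Math. Scand.* 23 (1968), 69–72.

## References from mathematical physics

[As] T. Asano, Theorems on the partition functions of the Heisenberg ferromagnets, *J. Phys. Soc. Japan* 29 (1970), 350–359.

[He] O. J. Heilmann, Location of the zeros of the grand partition function of certain classes of lattice gases, *Stud. Appl. Math.* 50 (1971), 385–390.

[HL] O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, *Comm. Math. Phys.* 25 (1972), 190–232.

[Ka] C.-F. Kam, Collisions of Lee-Yang zeros in the Ising antiferromagnet on coupled chains, arXiv:2612.47278.

[KP] R. Kotecký and D. Preiss, Cluster expansion for abstract polymer models, *Comm. Math. Phys.* 103 (1986), 491–498.

[LRS] J. L. Lebowitz, D. Ruelle and E. R. Speer, Location of the Lee-Yang zeros and absence of phase transitions in some Ising spin systems, *J. Math. Phys.* 53 (2012), 095211.

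[LY] T. D. Lee and C. N. Yang, Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model, *Phys. Rev.* 87 (1952), 410–419.

[Ru] D. Ruelle, Some remarks on the location of zeroes of the partition function for lattice systems, *Comm. Math. Phys.* 31 (1973), 265–277.
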